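\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Dixmier's problem in higher rank]{Dixmier's problem for quantized symplectic singularities in higher rank: symplectic reflection algebras and finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier's conjecture on endomorphisms of Weyl algebras is false in higher rank. We prove that its analogue holds, in every rank and for all values of the parameters, for two families of quantized symplectic singularities. The first consists of the spherical symplectic reflection algebras of the wreath products of types $D$ and $E$ and of all irreducible symplectic reflection groups in dimension at least $12$. The second consists of the central reductions of the finite $W$-algebras of distinguished nilpotent elements in classical Lie algebras. Every injective endomorphism of one of these algebras is an automorphism and preserves the filtration, and the same is true for the corresponding Poisson deformations. The proof shows that any other injective endomorphism would produce a Hamiltonian vector field with algebraic orbits and a rational time function. Such a field is excluded by restricting it to a flag of symplectic leaves.
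\end{abstract}
\maketitle

\section*{Introduction}

A filtered quantization of a graded Poisson algebra $R$ is a filtered associative algebra $A$ whose associated graded algebra, with the bracket induced by commutators, is $R$. The first example is the Weyl algebra $A_n$, which quantizes the symplectic space $\C^{2n}$. Replacing $\C^{2n}$ by a cone with symplectic singularities gives many of the algebras of geometric representation theory. Quotients $V/G$ by finite subgroups of $\mathrm{Sp}(V)$ are quantized by spherical symplectic reflection algebras \cite{EG02}, and nilpotent Slodowy slices are quantized by central reductions of finite $W$-algebras \cite{Pre02,GG02}. Dixmier \cite{Dix68} asked whether every endomorphism of $A_1$ is an automorphism. Accordingly, an algebra is said to have the \emph{Dixmier property} if all its injective endomorphisms are bijective. Following the counterexample to the Jacobian conjecture in dimension three, non-surjective endomorphisms have been constructed for $A_4$ \cite{Lon26} and then for $A_2$ \cite{A2}. This leaves the problem of deciding which quantized symplectic singularities have the Dixmier property.

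Earlier work on these algebras mostly concerns isomorphisms. For Kleinian singularities, they were determined by Bavula and Jordan \cite{BJ01} in type $A$ and by Levy \cite{Lev09} in type $D$, and compared with their Poisson counterparts by Castellan \cite{Cas23}. In any dimension, Losev \cite{Los22} classified quantizations up to \emph{filtered} isomorphism. On the commutative side, we mention Miyanishi's work \cite{Miy23} on equivariant \'etale endomorphisms of the plane, the rigidity theorems of Cheltsov, Dubouloz and Park \cite{CDP18} for affine Fano varieties, and the recent use of valuations to establish the Dixmier property for several classes of Poisson algebras and their tensor products \cite{HNTWWZ,Ten26}. We know of no published positive answer for a quantized symplectic singularity of dimension at least four.

In this article we give such an answer for two families of unbounded dimension. An injective endomorphism which preserves the filtration is bijective, so the point is to prevent degrees from increasing. By looking at a generator whose degree increases in the largest ratio, we find a function $f\in R$ whose Hamiltonian vector field is \emph{rectifiable}: its orbits are algebraic curves, on which time is given by a rational function. For an automorphism this field would be locally nilpotent. For an endomorphism it need not even be complete, and its orbits need not be rational curves, so that results on additive group actions do not apply. However, rectifiability passes to limits. We use this to show that if $f$ is constant on a symplectic leaf of codimension two, then its leading term in the transverse directions is an unstable binary form. We call the leaf \emph{anisotropic} when no function has such a leading term. This holds when the transverse singularity has type $D$ or $E$, and also in type $A$ when the family of transverse singularities is suitably twisted. A rectifiable Hamiltonian restricts to a rectifiable Hamiltonian on an anisotropic leaf, and a full flag of such leaves yields a contradiction. We obtain the following result.

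\begin{thm*}
Let $A$ be one of the following algebras over $\C$, with arbitrary parameter $c$ or central character $\chi$:

a) the spherical symplectic reflection algebra $\mathbf{e}H_{1,c}(G)\mathbf{e}$ of a wreath product $G=K\wr S_n$, where $K\subset\mathrm{SL}_2(\C)$ is finite and not cyclic and $n\geq1$;

b) the algebra $\mathbf{e}H_{1,c}(G)\mathbf{e}$ of a symplectic reflection group $G\subset\mathrm{Sp}(V)$ acting irreducibly on a complex vector space $V$ of dimension at least $12$;

c) the central reduction $U(\g,e)_\chi$ of the finite $W$-algebra of a distinguished nilpotent element $e$ of a classical simple Lie algebra $\g$.

Then every injective endomorphism of $A$ is an automorphism and preserves the filtration. The same holds for injective Poisson endomorphisms of all filtered Poisson deformations of $\gr A$.
\end{thm*}

When $A$ is simple, injectivity is automatic. For instance, every endomorphism of the ring of invariants $A_n^G$ is an automorphism for the groups in a) and b), although the Weyl algebras of higher rank do not have this property. Our criterion, Theorem \ref{thm:criterion}, is a sufficient condition only. We do not treat the remaining symplectic reflection groups of small dimension, nor the exceptional Lie algebras.

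\section{Filtered models and rectifiable Hamiltonians}

We work over $\C$. For a function $f$ on a Poisson variety, $\delta_f=\{f,\cdot\}$ denotes its Hamiltonian derivation. An irreducible Poisson variety is \emph{generically symplectic} if its bracket is nondegenerate on a dense open subset. In this case $\delta_f\neq0$ for every nonconstant $f$.

By a \emph{Poisson cone of weight $d\geq1$} we mean a generically symplectic variety $X=\mathrm{Spec}(R)$, where $R=\bigoplus_{i\geq0}R_i$ is a finitely generated graded domain with $R_0=\C$ and $\{R_i,R_j\}\subset R_{i+j-d}$.

\begin{defn}
A \emph{filtered model} of $X$ is either an associative algebra $A$ with its commutator $[\cdot,\cdot]$, or a commutative algebra $A$ with a Poisson bracket $[\cdot,\cdot]$, equipped with an exhaustive increasing filtration such that
\[
F_iA=0\ \text{ for } i<0,\qquad F_iA\cdot F_jA\subset F_{i+j}A,\qquad [F_iA,F_jA]\subset F_{i+j-d}A,
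\]
and such that $\gr A\simeq R$ as graded Poisson algebras.
\end{defn}

The two kinds of filtered models are the filtered quantizations and the filtered Poisson deformations of $X$. Homomorphisms are taken between models of the same kind. They are unital and preserve the product and the bracket, but are not required to preserve the filtration. For $a\neq0$ in $A$, we let $\deg a$ be the least $i$ such that $a\in F_iA$, and we call the class of $a$ in $R_{\deg a}$ its \emph{symbol}.

\subsection{Rectifiable derivations}

\begin{defn}
Let $K$ be a finitely generated field over $\C$ and let $\delta$ be a $\C$-derivation of $K$, with field of constants $K^\delta$. We say that $\delta$ is \emph{rectifiable} if $\trdeg(K/K^\delta)=1$ and $\delta t=1$ for some $t\in K$.
\end{defn}

Thus $K$ is a finite extension of $K^\delta(t)$ and $\delta$ extends $\partial/\partial t$. Below, a \emph{divisorial valuation} of $K$ is a discrete valuation, trivial on $\C$, whose residue field has transcendence degree $\trdeg K-1$.

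\begin{lem}\label{lem:rectifiable}
Let $\delta$ be a rectifiable derivation of $K$.

a) The extension of $\delta$ to a finite extension of $K$ is rectifiable.

b) If $L\supset\C$ is a $\delta$-stable subfield of $K$ and $\delta|_L\neq0$, then $\delta|_L$ is rectifiable.

c) Let $v$ be a divisorial valuation of $K$ such that $v(\delta g)\geq v(g)$ for all $g\in K$. If the derivation $\bar\delta$ induced on the residue field $\kappa$ of $v$ is nonzero, then it is rectifiable.
\end{lem}

\begin{proof}
Assertion a) is clear. Put $k=K^\delta$ and choose $t$ with $\delta t=1$.

b) Let $l=L\cap k$. The fields $L$ and $k$ are linearly disjoint over $l$. Indeed, take a shortest linear relation with coefficients in $L$ between elements of $k$, normalized so that one coefficient is $1$. Applying $\delta$ shows that all its coefficients lie in $l$. Hence $\trdeg(L/l)=\trdeg(Lk/k)\leq1$, with equality because $\delta|_L\neq0$. So $K$ is finite over $Lk$, and replacing $t$ by its normalized trace, we may assume that $t\in Lk$. Let $C$ be a smooth affine curve over $l$ with function field $L$, on which $\delta$ is a regular vector field without zeros. The function field of $C_k$ is $Lk$, and $t$ has no pole on $C_k$ since $\delta t$ has none. So $1$ lies in the image of the $l$-linear map $\delta:\mathcal{O}(C)\to\mathcal{O}(C)$ after extension of scalars to $k$. It therefore lies in the image of this map.

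c) The hypotheses are inherited by any extension of $v$ to a finite extension of $K$. Indeed, since the residue characteristic is zero, the extension of completions is an unramified extension followed by the adjunction of a root of a uniformizer. In both steps, the extension of $\delta$ preserves the valuation ring and its maximal ideal. By a) and b), we are thus free to replace $K$ by a finite extension.

The residue field $k_0\subset\kappa$ of $v|_k$ is killed by $\bar\delta$, so $\kappa$ is not algebraic over $k_0$. It follows that $v$ is nontrivial on $k$ and, since $\trdeg(\kappa/k_0)\leq\trdeg(K/k)$, that $\trdeg(\kappa/k_0)=1$. As $K$ is finite over $k(t)$, some element of $k(t)$ has value $0$ and a residue transcendental over $k_0$. After adjoining finitely many elements algebraic over $k$, which are again constants, we can write this element as
\[
c_0\prod_i\Big(\frac{t-a_i}{c_i}\Big)^{n_i},\qquad a_i,c_i,c_0\in k,\quad n_i\in\mathbb{Z},\quad v(t-a_i)=v(c_i),\quad v(c_0)=0.
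\]
Hence one of the factors $u=(t-a)/c$ has a residue $\bar u$ transcendental over $k_0$. Then $\kappa$ is algebraic over $k_0(\bar u)$, so $\bar\delta\bar u\neq0$. Since $\delta u=1/c$, this means that $v(c)=0$. Thus $t-a=cu$ has value $0$, and $\bar\delta$ maps its residue to $1$.
\end{proof}

A nonzero binary form of degree $m\geq1$ over a field $k$ of characteristic zero is \emph{unstable} if it has a root of multiplicity greater than $m/2$ over $\bar k$. Such a root is unique. Together with $0$, the unstable forms of degree $m$ form a closed cone. The next lemma is a variant of a classical computation in the theory of the first Weyl algebra \cite{Dix68,Jos75}.

\begin{lem}\label{lem:binary}
Let $f\in k[x,y]$ be a form of degree $m\geq1$, and write $\{f,g\}=f_xg_y-f_yg_x$. If $\{f,t\}=1$ for some $t\in k(x,y)$, then $f$ is unstable.
\end{lem}

\begin{proof}
We may assume that $k=\bar k$. Expand $t$ in $k(y/x)((x))$ as a series of homogeneous rational functions. Its component of degree $2-m$ satisfies the same equation. Multiplying this component by $f$, we get a homogeneous rational function $g$ of degree $2$ with $\{f,g\}=f$.

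Suppose that $g$ has a pole, say along $x=0$. Up to nonzero scalars, the terms of $f$ and $g$ of lowest order in $x$ are $x^ay^{m-a}$ and $x^jy^{2-j}$, with $a\geq0$ and $j<0$. Their bracket is $(2a-mj)x^{a+j-1}y^{m-a-j+1}\neq0$. So $\{f,g\}$ has order $a+j-1<a$ along $x=0$, a contradiction.

Thus $g$ is a quadratic form. It is not a square, since $\{\cdot,g\}$ is not nilpotent on forms of degree $m$. So we may assume that $g=cxy$. Since $\{x^ay^b,xy\}=(a-b)x^ay^b$, the form $f$ is a multiple of a monomial $x^ay^b$ with $a\neq b$.
\end{proof}

\subsection{Homomorphisms which increase degrees}

Passing from inner derivations to their symbols goes back to \cite{Dix68}, and is a standard technique for locally nilpotent derivations \cite{Fre17}. Here it is applied to the image of a homomorphism, which a priori is only a subalgebra.

\begin{prop}\label{prop:growth}
Let $A$ and $A'$ be filtered models of Poisson cones $X=\mathrm{Spec}(R)$ and $X'=\mathrm{Spec}(R')$ of the same dimension $N$ and the same weight $d$. Let $\varphi:A'\to A$ be an injective homomorphism such that $\varphi(F_iA')\not\subset F_iA$ for some $i$. Then there is $f\in R$ such that $\delta_f$ is a rectifiable derivation of $\C(X)$.
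\end{prop}

\begin{proof}
Choose $a_1,\ldots,a_r\in A'$ of positive degrees whose symbols generate $R'$, and put
\[
C=\max_i\frac{\deg\varphi(a_i)}{\deg a_i}.
\]
The space $F_jA'$ is spanned by the monomials in the $a_i$ of weighted degree at most $j$. Hence $\deg\varphi(b)\leq C\deg b$ for all $b\neq0$ in $A'$, and $C>1$ by hypothesis. Let $a$ be a generator which realizes the maximum, let $m=\deg a$, and let $f\in R_{Cm}$ be the symbol of $\varphi(a)$.

For $b\neq0$ in $A'$, the element $\ad(\varphi(a))^k\varphi(b)=\varphi(\ad(a)^kb)$ is zero or has degree at most
\[
C\deg b+k(Cm-Cd).
\]
On the other hand, if $g$ is the symbol of $\varphi(b)$, then $\delta_f^k(g)$ is the class of this element in degree
\[
\deg\varphi(b)+k(Cm-d).
\]
Since $Cd>d$, the second number exceeds the first for large $k$, and then $\delta_f^k(g)=0$. So the graded $\delta_f$-stable subalgebra
\[
B=\{g\in R\ :\ \delta_f^k(g)=0\text{ for some }k\}
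\]
contains the symbols of all nonzero elements of $\varphi(A')$. As $\varphi$ is injective, we obtain
\[
\dim B_{\leq Cj}\geq\dim F_jA'=\dim R'_{\leq j}\geq\varepsilon j^N
\]
for some $\varepsilon>0$ and all large $j$. If a homogeneous element $y\in R$ of degree $p$ were transcendental over $B$, then $R_{\leq(C+p)j}$ would contain $\bigoplus_{i=0}^jy^iB_{\leq Cj}$, whose dimension is at least $\varepsilon j^{N+1}$. This is impossible since $\dim R=N$. So $\C(X)$ is algebraic over the fraction field of $B$.

Since $f$ is nonconstant, $\delta_f$ is nonzero on $\C(X)$, hence on $B$. Choose $g\in B$ such that $h=\delta_f(g)\neq0$ and $\delta_f(h)=0$, and put $t=g/h$. Then $\delta_f$ is locally nilpotent on $B[h^{-1}]$ and $\delta_f(t)=1$. By Taylor's formula, $B[h^{-1}]$ is a polynomial ring in $t$ over the kernel of $\delta_f$. Hence $\delta_f$ is rectifiable.
\end{proof}

\section{Anisotropic leaves and the Dixmier property}

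We now give a geometric condition which rules out rectifiable Hamiltonians. It involves only the general points of a chain of subvarieties, each of codimension two in the previous one.

\subsection{Anisotropic subvarieties}

Let $Y$ be an irreducible, generically symplectic affine Poisson variety, and let $Z\subset Y$ be an irreducible closed subvariety of codimension two. A \emph{chart} for $(Y,Z)$ is a triple $(Y',\Gamma,q)$ where:

a) $Y'$ is a smooth irreducible affine symplectic variety with $\dim Y'=\dim Y$;

b) $\Gamma$ is a finite group of symplectic automorphisms of $Y'$ whose fixed locus $Z'$ is irreducible of codimension two;

c) $q:Y'\to Y$ is a dominant $\Gamma$-invariant Poisson morphism, and $q(Z')$ is a dense subset of $Z$.

The fixed locus $Z'$ is smooth and symplectic, and $\Gamma$ acts on its normal planes through a subgroup of $\mathrm{SL}_2$. For $g\in\mathcal{O}(Y)$, the vector field $\delta_{q^*g}$ is $\Gamma$-invariant. So it is tangent to $Z'$, where it restricts to the Hamiltonian field of $q^*g|_{Z'}$. It follows that $Z$ is a Poisson subvariety of $Y$ and that $Z'\to Z$ is a generically finite Poisson morphism. In particular $Z$ is generically symplectic.

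Let $I=(x,y)$ be the maximal ideal of the local ring $\mathcal{O}_{Y',Z'}$. If $g\neq0$ vanishes on $Z$, then $q^*g\in I^m\setminus I^{m+1}$ for some $m\geq1$. Its class in $I^m/I^{m+1}$ is a binary form of degree $m$ over $\C(Z')$, which we call the \emph{leading form} of $g$.

\begin{defn}
We say that $Z$ is \emph{anisotropic} in $Y$ if $(Y,Z)$ has a chart in which no nonzero function $g\in\mathcal{O}(Y)$ vanishing on $Z$ has an unstable leading form. An \emph{anisotropic flag} in $Y$ is a chain $Y=Y_0\supset Y_1\supset\cdots\supset Y_n$ in which $Y_n$ is a point and each $Y_{i+1}$ is anisotropic in $Y_i$.
\end{defn}

\begin{example}\label{ex:DE}
Leading forms are $\Gamma$-invariant, so an unstable one determines a $\Gamma$-stable line in the normal plane. A finite subgroup of $\mathrm{SL}_2$ which stabilizes a line is cyclic. Hence $Z$ is anisotropic as soon as there is a chart in which $\Gamma$ is not cyclic, that is, of type $D$ or $E$. By contrast, the vertex of a Kleinian surface of type $A$ is not anisotropic. Anisotropic subvarieties with transverse singularities of type $A$ will occur in Sections \ref{sec:SRA} and \ref{sec:W}.
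\end{example}

\subsection{Restriction of rectifiable Hamiltonians}

\begin{prop}\label{prop:restriction}
Let $Z$ be anisotropic in $Y$, and let $f\in\mathcal{O}(Y)$ be such that $\delta_f$ is rectifiable. Then $f|_Z$ is nonconstant, and its Hamiltonian derivation is rectifiable on $\C(Z)$.
\end{prop}

\begin{proof}
Take a chart as in the definition. Put $K=\C(Y')$ and $k=\C(Z')$, and let $v$ be the $I$-adic valuation of $K$. By Lemma \ref{lem:rectifiable} a), the derivation $\delta=\delta_{q^*f}$ of $K$ is rectifiable.

Suppose first that $f|_Z$ is constant. We may assume that it is zero. Let $f_m\in k[x,y]$ be the leading form of $f$, of degree $m$. The Leibniz rule gives
\[
\{I^m,I^j\}\subset I^{m+j-2}\quad(j\geq1),\qquad\{I^m,\mathcal{O}_{Y',Z'}\}\subset I^{m-1}.
\]
So $v(\delta g)\geq v(g)+m-2$ for all $g\in K$, and $\delta$ induces on $\bigoplus_jI^j/I^{j+1}=k[x,y]$ a $k$-linear derivation of degree $m-2$. This derivation is
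\[
D=u\Big(\frac{\partial f_m}{\partial x}\frac{\partial}{\partial y}-\frac{\partial f_m}{\partial y}\frac{\partial}{\partial x}\Big),
\]
where $u\in k$ is the residue of $\{x,y\}$. We have $u\neq0$ because $Z'$ is symplectic.

Adjoin an indeterminate $s$ with $\delta s=0$, and extend $v$ to $K(s)$ by $v(\sum g_is^i)=\min_i(v(g_i)+i)$. This is a divisorial valuation whose residue field is generated over $k$ by the algebraically independent residues of $x/s$ and $y/s$. The derivation $s^{2-m}\delta$ of $K(s)$ is rectifiable and does not decrease values. It induces $D$ on the residue field, identified with $k(x,y)$. By Lemma \ref{lem:rectifiable} c), there is $t\in k(x,y)$ with $Dt=1$. By Lemma \ref{lem:binary}, the form $f_m$ is unstable, contrary to the hypothesis.

So $f|_Z$ is nonconstant. Since $\delta$ is tangent to $Z'$, it preserves every power of $I$, and $v(\delta g)\geq v(g)$ for all $g\in K$. The induced derivation $\bar\delta$ of the residue field $k(y/x)$ preserves the subfield $\C(Z)\subset k$ and restricts there to $\delta_{f|_Z}\neq0$. By Lemma \ref{lem:rectifiable} c), $\bar\delta$ is rectifiable. By Lemma \ref{lem:rectifiable} b), so is $\delta_{f|_Z}$.
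\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be a Poisson cone which has an anisotropic flag, and let $A$ be a filtered model of $X$.

a) If $A'$ is a filtered model of a Poisson cone of the same dimension and weight as $X$, then every injective homomorphism $A'\to A$ preserves the filtrations.

b) If $A'$ is a filtered model of $X$, then every injective homomorphism $A'\to A$ is an isomorphism of filtered algebras. In particular, $A$ has the Dixmier property.
\end{thm}

\begin{proof}
If a) failed, Proposition \ref{prop:growth} would give a function $f$ on $X$ with rectifiable Hamiltonian derivation. Applying Proposition \ref{prop:restriction} along the flag, we would find that the restriction of $f$ to the point $Y_n$ is nonconstant, which is absurd. In the situation of b), the spaces $F_iA'$ and $F_iA$ have the same finite dimension for every $i$. The injections $F_iA'\to F_iA$ given by a) are therefore bijective.
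\end{proof}

\section{Symplectic reflection algebras}\label{sec:SRA}

Let $G\subset\mathrm{Sp}(V)$ be a finite group. The quotient $V/G$ is a Poisson cone of weight $2$. By \cite{EG02}, for every parameter $c$ the spherical algebra $\mathbf{e}H_{1,c}(G)\mathbf{e}$ is a filtered quantization of $V/G$. Likewise $\mathbf{e}H_{0,c}(G)\mathbf{e}$, the coordinate ring of the generalized Calogero--Moser space, is a filtered Poisson deformation of $V/G$.

\begin{prop}\label{prop:quotients}
Let $V=V_1\oplus\cdots\oplus V_n$ be an orthogonal sum of symplectic planes. Assume that for every $i$ there is a subgroup $G_i\subset G$ which preserves each of these planes, acts irreducibly on $V_i$, and acts on $V_{>i}=\bigoplus_{j>i}V_j$ through an abelian group. Then $V/G$ has an anisotropic flag.
\end{prop}

\begin{proof}
For $0\leq i\leq n$, let $Y_i$ be the image of $V_{>i}$ in $V/G$. The commutator subgroup of $G_i$ acts trivially on $V_{>i}$, and on $V_i$ as a nontrivial finite subgroup of $\mathrm{SL}(V_i)$. Its fixed locus in $V_i\oplus V_{>i}$ is therefore $V_{>i}$. By induction on $i$, the finite morphism $V_i\oplus V_{>i}\to Y_{i-1}$ is Poisson, and together with the image of this commutator subgroup it forms a chart for $(Y_{i-1},Y_i)$.

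In this chart, a leading form is a nonzero $G_i$-invariant polynomial $g(w,z)$ on $V_i\oplus V_{>i}$ which is homogeneous of positive degree in $w\in V_i$. Suppose that it is unstable over $\C(V_{>i})$. Then $g(\cdot,z)$ is unstable or zero for every $z\in V_{>i}$. Choose coordinates on $V_{>i}$ in which $G_i$ acts diagonally, and write $g=\sum_\alpha g_\alpha(w)z^\alpha$. Each $g_\alpha$ is a semi-invariant of $G_i$. Let $\alpha$ be a vertex of the Newton polytope of $g$ with respect to $z$. Then $g_\alpha\neq0$ is a limit of scalar multiples of the forms $g(\cdot,z)$, so it is unstable. Its distinguished root is a $G_i$-stable line in $V_i$, a contradiction.
\end{proof}

For finite subgroups $[K,K]\subset H\subset K\subset\mathrm{SL}_2(\C)$, let
\[
G_n(K,H)=\{(k_1,\ldots,k_n)\in K^n\ :\ k_1\cdots k_n\in H\}\rtimes S_n\subset\mathrm{Sp}((\C^2)^n).
\]
Thus $G_n(K,K)=K\wr S_n$. We use the following consequence of Cohen's classification \cite{Coh80}: a finite group generated by symplectic reflections which acts irreducibly on a complex symplectic space of dimension $2n\geq12$ is conjugate to a group $G_n(K,H)$. The group $K$ is then not cyclic, since otherwise $G_n(K,H)$ would preserve a Lagrangian subspace.

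\begin{thm}\label{thm:SRA}
Let $G=G_n(K,H)$, where $K$ is not cyclic and either $H=K$ or $n\geq3$. Then $(\C^2)^n/G$ has an anisotropic flag.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:quotients} to the given decomposition into planes. If $H=K$, let $G_i$ be the $i$-th factor of $K^n$. If $n\geq3$, choose two elements $k,k'\in K$ which do not commute, and let $G_1$ be generated by
\[
(k,k^{-1},1,1,\ldots,1)\quad\text{and}\quad(k',1,k'^{-1},1,\ldots,1).
\]
It acts on $V_1$ through a nonabelian finite group, hence irreducibly, and on $V_{>1}$ through an abelian group. For $i\geq2$, let $G_i$ consist of the elements of $G\cap K^n$ whose components are trivial outside the positions $1$ and $i$. It acts on $V_i$ through $K$, and trivially on $V_{>i}$.
\end{proof}

With Theorem \ref{thm:criterion}, this proves cases a) and b) of the theorem of the introduction.

\begin{rem}
Irreducibility over $\C$ cannot be omitted in case b). Let $G$ be a complex reflection group acting on $V=\mathfrak{h}\oplus\mathfrak{h}^*$, and let $f\in\C[\mathfrak{h}]^G$ be homogeneous of degree greater than $2$. Then $\ad(f)$ is locally nilpotent on $\mathbf{e}H_{1,c}(G)\mathbf{e}$, and for general $s\in\C$ the automorphism $\exp(s\ad(f))$ does not preserve the filtration.
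\end{rem}

\section{Finite $W$-algebras of distinguished nilpotent elements}\label{sec:W}

Let $e$ be a nilpotent element of a simple Lie algebra $\g$, let $S$ be the Slodowy slice at $e$, and let $X$ be the intersection of $S$ with the nilpotent cone. With the Kazhdan grading, $X$ is a Poisson cone of weight $2$, and every central reduction $U(\g,e)_\chi$ is a filtered quantization of it \cite{Pre02,GG02,ACET}. In type $A$ a distinguished element is regular and $X$ is a point. So we let $\g$ be the Lie algebra of $\mathbf{G}=\mathrm{Sp}(V)$ or $\mathbf{G}=\mathrm{O}(V)$, and we denote by $\OO_\rho$ the nilpotent $\mathbf{G}$-orbit with Jordan type $\rho=(\rho_1\geq\rho_2\geq\cdots)$.

Call a partition \emph{pure} if all its parts are even in the symplectic case, and all its parts are odd in the orthogonal case. The distinguished orbits are those whose partitions are pure with distinct parts \cite{CM93}. We need the following results of Kraft and Procesi \cite{KP82}.

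1) The singularity of $\overline{\OO}_{\rho^+}$ along an orbit $\OO_\rho$ is unchanged when common first rows and columns are deleted from the Young diagrams of $\rho$ and $\rho^+$. Deleting one column exchanges the orthogonal and symplectic cases.

2) The degeneration $(2k-2,2)<(2k)$ in $\mathfrak{sp}_{2k}$, $k\geq2$, has codimension two and transverse singularity $D_{k+1}$, where $D_3=A_3$. The degeneration $(a,1,1)<(a+2)$ in $\mathfrak{so}_{a+2}$, $a$ odd, has codimension two and transverse singularity $A_a$.

3) The variety $\overline{\OO}_\rho$ is normal unless one of its minimal degenerations reduces by 1) to $(2k-1,2k-1,1,1)<(2k,2k)$ in $\mathfrak{so}_{4k}$. In particular it is normal when $\rho$ is pure.

Let $\lambda$ be the Jordan type of $e$. For a pure partition $\rho\geq\lambda$ in the dominance order, put $X_\rho=S\cap\overline{\OO}_\rho$. The action morphism $\mathbf{G}\times S\to\g$ is smooth \cite{Slo80}, so $X_\rho$ is normal of dimension $\dim\OO_\rho-\dim\OO_\lambda$. The Kazhdan action contracts $X_\rho$ to $e$, so it is connected, hence irreducible. It is a Poisson subvariety of $X$ with dense symplectic leaf $S\cap\OO_\rho$.

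\begin{thm}\label{thm:W}
If $e$ is distinguished, then $X$ has an anisotropic flag.
\end{thm}

\begin{proof}
We join $\lambda$ to the regular partition by three kinds of moves $\rho\to\rho^+$ between pure partitions. Parts equal to zero are discarded. The transverse singularities are read off from 1) and 2).

(I) If $\rho$ has distinct parts and is not regular, so that $\rho_2\geq2$, replace $(\rho_1,\rho_2)$ by $(\rho_1+2,\rho_2-2)$. The singularity is $D_{k+1}$ with $2k=\rho_1-\rho_2+4\geq6$.

(II) If a part $b\geq2$ occurs exactly twice, replace $(b,b)$ by $(b+2,b-2)$. The singularity is $A_3$.

(III) If $\rho$ ends with $(a,1,1)$, where $a\geq3$, replace these three parts by $a+2$. The singularity is $A_a$.

Let $\mu=(\mu_1,\ldots,\mu_r)\geq\lambda$ be a pure non-regular partition with distinct parts. Apply (I), and then apply (II) or (III) to the repeated part for as long as there is one. The first partitions obtained are
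\[
(\mu_1+2,\mu_2,\ldots,\mu_{j-1},\mu_j-2,\mu_{j+1},\ldots,\mu_r),\qquad j=2,3,\ldots
\]
This sequence stops at a partition with distinct parts, unless the repeated part becomes $1$. That happens only for $\mu=(\mu_1,2r-3,\ldots,5,3,1)$ with $r\geq3$, and then we apply (III). For $r=3$ and $r=4$ the results are $(\mu_1+4)$ and $(\mu_1+2,7)$, which have distinct parts. For $r\geq5$ the result is $(\mu_1+2,2r-3,\ldots,9,7,7)$. In that case we apply (II) successively to $b=7,9,\ldots,2r-3$ and reach $(\mu_1+2,2r-1,2r-5,\ldots,5)$, whose parts are distinct since $\mu_1\geq2r-1$.

In all cases we arrive at a larger partition with distinct parts. Moreover, each intermediate partition $\rho$ has exactly one repeated part $b$, and has the form
\[
\rho=(\mu_1+2,\mu_2,\ldots,\mu_{j-1},b,b,\ldots),\qquad j\geq2,\quad b\leq\mu_j.
\]
Consequently $\rho_1\geq b+4$. Let $\rho^-$ be obtained from $\rho$ by replacing $(\rho_1,b)$ with $(\rho_1-2,b+2)$. Its first $j-1$ partial sums are those of $\mu$ and the others are those of $\rho$. Hence $\rho^-\geq\mu\geq\lambda$.

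Starting from $\mu=\lambda$ and repeating this procedure, we reach the regular partition. The varieties $X_\rho$ met on the way form a chain from the point $X_\lambda$ to $X$, with steps of codimension two. It remains to show that $X_\rho$ is anisotropic in $X_{\rho^+}$ for each move.

Along the leaf $S\cap\OO_\rho$, the variety $X_{\rho^+}$ is analytically the product of the leaf and a transverse slice to $\OO_\rho$ in $\overline{\OO}_{\rho^+}$. This slice is the Kleinian singularity $\C^2/\Gamma$ indicated above. By Artin approximation \cite{Art69}, a point of the leaf has an affine \'etale neighborhood $Y'/\Gamma\to X_{\rho^+}$, where $Y'$ is smooth and irreducible and $\Gamma$ acts freely outside an irreducible fixed locus $Z'$ of codimension two. The symplectic form of $S\cap\OO_{\rho^+}$ pulls back to $Y'\setminus Z'$, and extends to a symplectic form on $Y'$ because $Z'$ has codimension two. So we have a chart. For a move (I), we conclude by Example \ref{ex:DE}.

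For a move (II) or (III), the group $\Gamma$ is cyclic of order $p\geq4$. The tangent cone of $\C^2/\Gamma=\{uv=w^p\}$ has two irreducible components, and the image of each of the two $\Gamma$-stable lines of $\C^2$ is tangent to exactly one of them. The components of the tangent cones of $\overline{\OO}_{\rho^+}$ at the points of $\OO_\rho$ thus form a $\mathbf{G}$-equivariant \'etale double cover $P\to\OO_\rho$. Over $S\cap\OO_\rho$, it parametrizes the $\Gamma$-stable lines in the normal planes of the local uniformizations of $X_{\rho^+}$.

Suppose that a function on $X_{\rho^+}$ has an unstable leading form along $X_\rho$. At every point of a dense Zariski open subset of $S\cap\OO_\rho$, the distinguished root of this form is one of the two $\Gamma$-stable lines. It does not depend on the local uniformization, since any two of these are isomorphic over $X_{\rho^+}$. We get a continuous section of $P$ over this open subset. This is impossible, because by Lemma \ref{lem:monodromy} below, $P$ is connected over the smooth irreducible variety $S\cap\OO_\rho$, hence over each of its dense Zariski open subsets.
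\end{proof}

It remains to establish the connectedness used in the last step. The action of centralizers on transverse Kleinian singularities was introduced by Slodowy \cite{Slo80}; see also \cite{FJLS17}. What we need in addition is that the resulting monodromy is still nontrivial inside the slice $S$.

\begin{lem}\label{lem:monodromy}
Let $\rho\to\rho^+$ be one of the moves \textup{(II)} or \textup{(III)} in the proof of Theorem \ref{thm:W}. Then the restriction of $P\to\OO_\rho$ to $S\cap\OO_\rho$ is connected.
\end{lem}

\begin{proof}
Let $b$ be the repeated part of $\rho$, and note that $b$ is not a part of $\rho^+$. For $x\in\OO_\rho$, the plane
\[
M(x)=\ker x^b/(\ker x^{b-1}+x\ker x^{b+1})
\]
carries the nondegenerate symmetric form $(u,v)\mapsto\langle u,x^{b-1}v\rangle$. We first show that $P$ is isomorphic to the double cover formed by the two isotropic lines of $M(x)$. Both covers are $\mathbf{G}$-equivariant, so it suffices to compare the actions on their fibers of the reductive centralizer $Q$ of $x$. This group is the product of $\mathrm{O}(M(x))$ and of copies of $\{\pm1\}$. It acts by Poisson automorphisms on the surface $\Sigma$ cut out on $\overline{\OO}_{\rho^+}$ by the Slodowy slice at $x$.

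The torus $\mathrm{SO}(M(x))$ acts nontrivially on $\Sigma$. Indeed, its two nonzero weight spaces in $V$ have dimension $b$, and $x$ acts on each as a single Jordan block. Every nilpotent element close to $x$ which commutes with this torus therefore has a Jordan block of size $b$, and does not lie in $\OO_{\rho^+}$.

Lifting automorphisms of the germ $(\Sigma,x)\simeq(\C^2/\Gamma,0)$ to $\C^2$ and taking linear parts gives a homomorphism $Q\to N/\Gamma$. Here $N$ is the normalizer of $\Gamma$ in $\mathrm{SL}_2$, which is also the normalizer of the diagonal torus $T$. An automorphism of finite order of the germ $(\C^2,0)$ with trivial linear part is trivial, so the image of $\mathrm{SO}(M(x))$ is an infinite subgroup of $T/\Gamma$. An element of $Q$ therefore exchanges the two $\Gamma$-stable lines if and only if it inverts $\mathrm{SO}(M(x))$, that is, if and only if it exchanges the two isotropic lines of $M(x)$. This identifies the two covers.

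Next we construct an arc along which $M(x)$ has no isotropic line. Put $\mathfrak{o}=\C[[\tau]]$ and $F=\C((\tau))$, and write $\rho_1=b+2k$, where $k\geq2$. Let a bar denote the involution $z\mapsto-z$ of $\mathfrak{o}[z]$, and let a star denote the conjugate transpose. Put $\beta=\sqrt{-1}\,\tau^{k/2}$ if $k$ is even and $\beta=\tau^{(k-1)/2}z$ if $k$ is odd. Then $\alpha=(z^{2k}+\beta\bar\beta)/(z^2-\tau)$ belongs to $\mathfrak{o}[z^2]$, and the matrix
\[
H=z^b\begin{pmatrix}\alpha&\beta\\ \bar\beta&z^2-\tau\end{pmatrix}
\]
satisfies
\[
H^*=(-1)^bH,\qquad\det H=z^{2b+2k},\qquad H\equiv\mathrm{diag}(z^{b+2k-2},z^{b+2})\pmod\tau.
\]
The module $L=\mathfrak{o}[z]^2/H\mathfrak{o}[z]^2$ is finite over $\mathfrak{o}$ and has no $\tau$-torsion, so it is free. The formula
\[
\langle u,v\rangle=\mathrm{Res}_{z=0}\,(u^*H^{-1}v)\,dz
\]
defines an $\mathfrak{o}$-bilinear form on $L$, symmetric for odd $b$ and alternating for even $b$, for which multiplication by $z$ is skew-adjoint. Modulo $\tau$, this form is nondegenerate and $z$ has Jordan type $(\rho_1-2,b+2)$. Over the local ring $F[z]_{(z)}$, the element $z^2-\tau$ is a unit, and $H$ is congruent to
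\[
\mathrm{diag}\big(z^{b+2k}/(z^2-\tau),\ z^b(z^2-\tau)\big).
\]
So $L\otimes F$ is the orthogonal sum of Jordan blocks of sizes $\rho_1$ and $b$, and a generator $v$ of the second block satisfies $\langle v,z^{b-1}v\rangle=-1/\tau$.

Add to $L$ constant orthogonal summands for the remaining parts of $\rho$, one of which is $b$. A unimodular symmetric or alternating form over $\mathfrak{o}$ is determined by its rank. We thus obtain an arc $x(\tau)\in\g(\mathfrak{o})$ with generic point in $\OO_\rho$ and with $x(0)\in\OO_{\rho^-}$, such that the form on $M(x(\tau))$ is isomorphic over $F$ to $\mathrm{diag}(1,\tau)$. This form has no isotropic line over $F$.

Since $\rho^-\geq\lambda$, the orbit $\OO_{\rho^-}$ meets $S$, and we may assume that $x(0)\in S$. As $\mathbf{G}\times S\to\g$ is smooth, $x(\tau)$ is conjugate under $\mathbf{G}(\mathfrak{o})$ to an arc in $S$. Hence $S\cap\OO_\rho$ has an $F$-point which does not lift to $P$. So the double cover $P$ is nontrivial over $S\cap\OO_\rho$, and therefore connected.
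\end{proof}

Theorems \ref{thm:criterion} and \ref{thm:W} prove case c) of the theorem of the introduction.

\begin{example}
For $\lambda=(6,4,2)$ in $\mathfrak{sp}_{12}$, the cone $X$ has dimension $8$. The flag is given by
\[
(6,4,2)<(8,2,2)<(8,4)<(10,2)<(12),
\]
with transverse singularities $D_4$, $A_3$, $D_5$ and $D_7$. For $\lambda=(5,3,1)$ in $\mathfrak{so}_9$, it is given by $(5,3,1)<(7,1,1)<(9)$, with transverse singularities $D_4$ and $A_7$.
\end{example}

\begin{rem}
Theorem \ref{thm:criterion} b) also compares different parameters. For the cones of Theorems \ref{thm:SRA} and \ref{thm:W}, one quantization embeds into another only if the two are isomorphic as filtered algebras. For these cones, Losev's classification up to filtered isomorphism \cite{Los22} therefore decides when one quantization embeds into another as an abstract algebra.
\end{rem}

\end{document}
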